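\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\B}{\mathbb B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\sE}{\mathscr E}
\newcommand{\sI}{\mathscr I}
\newcommand{\dint}{{\rm d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arsinh}{arsinh}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

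\begin{document}

\title[Sanov-type large deviations for unitarily invariant norms]{Sanov-type large deviations for all unitarily invariant norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z_n$ be a self-adjoint $(n\times n)$-matrix drawn uniformly from the unit ball of an arbitrary unitarily invariant norm, or from a Schatten $p$-ball with $0<p\le\infty$. We prove a non-asymptotic Sanov theorem for its spectral measure. It holds for all Borel sets, at resolution $O(1/n)$ and with an error $O(n)$ in the exponent, and both orders are optimal. We then determine which sequences of norms give rise to a large deviations principle, which rate functions occur, and which limiting spectral distributions occur. The latter are, up to dilation, exactly the mixtures of an explicit family of laws attached to the Ky Fan norms. The large deviations results are also proved for rectangular matrices of every aspect ratio.
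\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{General introduction}

A Sanov-type theorem for a high-dimensional body tells how much of its volume is taken up by points with a prescribed empirical distribution. For $\ell_p^n$-spheres such a theorem is due to Kim and Ramanan \cite{KR}. It was carried over to Orlicz balls by Fr\"uhwirth and Prochno \cite{FP} and, recently, to a range of Lorentz balls by Matzberger and Prochno \cite{MP}.

For matrices, coordinates are replaced by eigenvalues and entropy by logarithmic energy, as in the work of Ben Arous and Guionnet \cite{BG} and of Hiai and Petz \cite{HP}. Kabluchko, Prochno and Th\"ale \cite{KPT} proved a large deviations principle (LDP) with speed $n^2$ for the spectral measure of a random matrix in a Schatten $p$-ball, $0<p\le\infty$, and identified the Ullman distribution as its limit for finite $p$. Kaufmann and Th\"ale \cite{KT} allowed more general radial distributions, Juhos, Kabluchko and Prochno \cite{JKP} treated rectangular matrices, and Wang and Zeng \cite{WZ} computed the exponential rates for intersections and differences of two Schatten balls. These LDPs concern Schatten classes only, and they are asymptotic, with an error $o(n^2)$ in the exponent. For finite $p$ they rest on a representation of the ball by a log-gas with potential $|x|^p$, which has no counterpart for a general norm. Finer results exist for particular quantities, such as expansions of the volume of Schatten balls \cite{DMP,Son} and one-sided concentration bounds for log-gases \cite{MM,SS}.

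In this paper we remove both restrictions. We treat every unitarily invariant norm, with arbitrary dependence on the dimension, and we prove matching upper and lower bounds in each fixed dimension. To our knowledge these bounds are new even for Schatten balls. The main tool is a deterministic estimate: any $n$ points can be separated by moves of size $O(1/n)$ in such a way that the gain in energy pays for the missing entropy. We derive it from a weak-type inequality for nilpotent matrices.

\subsection{Results for the self-adjoint case}

Let $\beta\in\{1,2,4\}$ and let $\mathscr H_n(\mathbb F_\beta)$ be the Euclidean space of self-adjoint $(n\times n)$-matrices over the real numbers, the complex numbers or the quaternions, respectively. We write $\cM(D)$ for the probability measures on a closed set $D\subseteq\R$ with the weak topology, and $a\cdot\mu$ for the image of $\mu$ under $x\mapsto ax$. For $x\in\R^n$ let $\mu_x=\frac1n\sum_i\delta_{x_i}$, and let $\mu_A$ be the empirical measure of the eigenvalues of $A$.

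To compare norms in different dimensions we regard them as functionals of the spectral measure. For a measurable function $f$ on $(0,1)$ let $f^*$ be the decreasing rearrangement of $|f|$.

\begin{df}
A \emph{gauge} assigns to each such $f$ a value $\Phi(f)\in[0,\infty]$ depending only on $f^*$, in such a way that $\Phi(1)=1$, $\Phi(af)=|a|\Phi(f)$, $\Phi(f+g)\le K(\Phi(f)+\Phi(g))$ for some constant $K$, and $\Phi(f_k)\uparrow\Phi(f)$ whenever $0\le f_k\uparrow f$ (the Fatou property). A gauge is
\begin{itemize}
\item \emph{normed} if one can take $K=1$;
\item \emph{$r$-convex}, where $0<r\le1$, if $\Phi(f)=\Psi(|f|^r)^{1/r}$ with a normed gauge $\Psi$;
\item \emph{continuous} if $\Phi(|f|+h)\to\Phi(f)$ as $h\downarrow0$ for every bounded $f$.
\end{itemize}
\end{df}

Gauges are monotone in $|f|$, and $r$-convex gauges are continuous. We put $\Phi(\mu)=\Phi(f)$ if $f$ has law $\mu$, and
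\[
\cK_\Phi=\{\mu:\Phi(\mu)\le1\},\qquad \B^n_{\Phi,\beta}=\{A\in\mathscr H_n(\mathbb F_\beta):\mu_A\in\cK_\Phi\}.
\]
The cone measure is the law of $Z/\Phi(\mu_Z)$ for $Z$ uniform in $\B^n_{\Phi,\beta}$.

Every unitarily invariant norm $\|\cdot\|$ on $(n\times n)$-matrices, scaled so that $\|I_n\|=1$, has a unit ball of this form. Indeed, by the Ky Fan dominance theorem
\begin{equation}\label{eq:ext}
\Phi(f)=\Big\|\diag\Big(n\int_{(i-1)/n}^{i/n}f^*(u)\,\dint u\Big)_{i=1}^n\Big\|
\end{equation}
is a normed gauge, and $\Phi(\mu_A)=\|A\|$. The $L_p$-quasi-norm, $0<p\le\infty$, is a $\min\{p,1\}$-convex gauge, and its ball is $n^{1/p}$ times the Schatten $p$-ball. The Lorentz quasi-norms of $L_{p,q}$ with $0<p<\infty$ and $0<q\le\infty$, normalized by $\Phi(1)=1$, are continuous gauges.

Let $\Sigma(\mu)=\iint\log|x-y|\,\mu(\dint x)\mu(\dint y)$ and
\[
\sI_\Phi(\mu)=\begin{cases}\frac\beta2\big(\max_{\cK_\Phi}\Sigma-\Sigma(\mu)\big)&:\ \Phi(\mu)\le1\\ +\infty&:\ \Phi(\mu)>1.\end{cases}
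\]
For $\Phi=\|\cdot\|_{L_p}$ this is the rate function of \cite{KPT}. We metrize weak convergence by $d(\mu,\nu)$, the L\'evy distance between the images of $\mu$ and $\nu$ under $\arsinh$. For a set $F$ of measures let
\[
F^{+\delta}=\{\nu:d(\nu,F)\le\delta\},\qquad F^{-\delta}=\{\nu:\{\nu\}^{+\delta}\subseteq F\}.
\]
Our main result is the following.

\begin{thm}\label{thm:main}
For each $0<r\le1$ there is a constant $C$, depending only on $r$, with the following property. Let $n\in\N$, let $\Phi$ be an $r$-convex gauge, and let $Z_n$ be distributed uniformly in $\B^n_{\Phi,\beta}$ or according to the cone measure. Then, with $\delta=11/(rn)$, every Borel set $F\subseteq\cM(\R)$ satisfies
\[
-n^2\inf_{F^{-\delta}}\sI_\Phi-Cn\ \le\ \log\Pro[\mu_{Z_n}\in F]\ \le\ -n^2\inf_{F^{+\delta}}\sI_\Phi+Cn.
\]
For $r=1$ the same holds for the normalized surface measure on $\partial\B^n_{\Phi,\beta}$.
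\end{thm}

In particular, one absolute constant serves all unitarily invariant norms. The next statement shows that neither the resolution $\delta$ nor the error $Cn$ can be improved in order.

\begin{proposition}\label{prop:sharp}
Let $\Phi=\|\cdot\|_{L_p}$ with $0<p\le\infty$, let $\mu_\Phi$ be the minimizer of $\sI_\Phi$, and let $Z_n$ be as above. For every $L>0$ there is $c>0$ such that, for all large $n$,
\begin{itemize}
\item[(a)] $d(\mu_A,\mu_\Phi)\ge c/n$ for all $A\in\mathscr H_n(\mathbb F_\beta)$;
\item[(b)] some $\nu$ with $\sI_\Phi(\nu)<\infty$ satisfies $\Pro[d(\mu_{Z_n},\nu)\le L/n]\le\exp(-n^2\sI_\Phi(\nu)-cn)$.
\end{itemize}
\end{proposition}

We turn to the limit $n\to\infty$.

\begin{thm}\label{thm:ldp}
Let $Z_n$ be distributed uniformly in $\B^n_{\Phi_n,\beta}$ or according to the cone measure.
\begin{itemize}
\item[(a)] Fix $0<r\le1$ and let all $\Phi_n$ be $r$-convex. Then $(\mu_{Z_n})$ satisfies an LDP with speed $n^2$ if and only if $\Phi_n(f)$ converges for every bounded $f$. In this case the limit extends to a unique $r$-convex gauge $\Phi$, the rate function is the good rate function $\sI_\Phi$, and $\sI_\Phi$ determines $\Phi$. The condition always holds along a subsequence.
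\item[(b)] If $\Phi_n=\Phi$ is a fixed continuous gauge, then $(\mu_{Z_n})$ satisfies an LDP with speed $n^2$ and good rate function $\sI_\Phi$.
\end{itemize}
\end{thm}

Thus the rate functions produced by unitarily invariant norms correspond one-to-one to the normed gauges. Part (b) needs no convexity and covers all Schatten--Lorentz classes.

\begin{rmk}
Continuity cannot be dropped in (b). The gauge
\[
\Phi(f)=\min\Big\{\|f\|_\infty,\ \sup_{0<u<1}\frac{f^*(u)}{10(1-u)}\Big\}
\]
agrees with the operator norm on invertible matrices, so the LDP holds with the rate function of the operator norm. That rate function is infinite at the uniform law on $[-10,10]$, whereas $\sI_\Phi$ is finite there.
\end{rmk}

\begin{cor}\label{cor:lln}
If $\Phi$ is $r$-convex or a Lorentz gauge, then $\sI_\Phi$ has a unique zero $\mu_\Phi$, which is symmetric. Whenever Theorem~\ref{thm:ldp} applies with this $\Phi$, almost surely $\mu_{Z_n}\to\mu_\Phi$ weakly.
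\end{cor}

For norms we can list all limits. For $0\le t<1$ put $s=\sqrt{1-t^2}$ and let $\kappa_t$ have the density
\begin{equation}\label{eq:kappa}
\frac1{2\pi s}\log\bigg|\frac{\sqrt{1-x^2}+s}{\sqrt{1-x^2}-s}\bigg|,\qquad -1<x<1.
\end{equation}
Let $\kappa_1$ be the arcsine law on $[-1,1]$.

\begin{thm}\label{thm:laws}
\begin{itemize}
\item[(a)] For every normed gauge $\Phi$ there are a unique $b\in[1,\pi]$ and a unique probability measure $\varrho$ on $[0,1]$ such that $\mu_\Phi=b\cdot\int\kappa_t\,\varrho(\dint t)$.
\item[(b)] Every probability measure $\varrho$ on $[0,1]$ arises from some normed gauge.
\item[(c)] For the Ky Fan norms, that is, the mean of the $k$ largest singular values, with $k/n\to\theta\in(0,1]$, the limit is $(\pi\theta/s)\cdot\kappa_t$. Here $s=\sqrt{1-t^2}$ is the unique solution in $(0,1]$ of
\begin{equation}\label{eq:theta}
\theta=\frac s\pi\int_0^1\log\Big(\frac{1+u}{1-u}\Big)\frac{u\,\dint u}{\sqrt{1-s^2u^2}}.
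\end{equation}
\end{itemize}
\end{thm}

The values $b=1$ and $b=\pi$ are attained by the operator norm and the trace norm.

\subsection{Results for the non self-adjoint case}

Now let $A$ be an $(n\times N)$-matrix over $\mathbb F_\beta$ with $n\le N$, and let $\mu_A\in\cM(\R_+)$ be the empirical measure of its $n$ singular values. Balls and cone measures are defined as before. For $0\le c\le1$ put
\[
\Sigma_c(\mu)=\frac c2\iint\log|x^2-y^2|\,\mu(\dint x)\mu(\dint y)+(1-c)\int\log x\,\mu(\dint x),
\]
where a term with coefficient zero is omitted. Let $\mathscr J_{\Phi,c}=\beta(\max_{\cK_\Phi}\Sigma_c-\Sigma_c)$ on $\cK_\Phi\subseteq\cM(\R_+)$ and $\mathscr J_{\Phi,c}=+\infty$ elsewhere.

\begin{thm}\label{thm:rect}
\begin{itemize}
\item[(a)] For all $n\le N$, Theorem~\ref{thm:main} holds for $(n\times N)$-matrices with $n^2\sI_\Phi$ replaced by $nN\mathscr J_{\Phi,n/N}$ and $Cn$ replaced by $CN$.
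\item[(b)] If $N=N(n)$ and $n/N\to c\in[0,1]$, then Theorem~\ref{thm:ldp} holds with speed $nN$ and rate function $\mathscr J_{\Phi,c}$.
\item[(c)] If moreover $\Phi$ is $r$-convex, then $\mathscr J_{\Phi,c}$ has a unique zero, which is the almost sure weak limit of $\mu_{Z_n}$. It is $\delta_1$ for $c=0$, and the image of $\mu_\Phi$ under $x\mapsto|x|$ for $c=1$.
\end{itemize}
\end{thm}

We make no claim that the error $CN$ is optimal for rectangular matrices.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects facts about gauges and energies, and Section~\ref{sec:rep} sets up a model covering both cases. Theorems~\ref{thm:main} and~\ref{thm:rect}(a) are proved in Sections~\ref{sec:sep}--\ref{sec:cone}, and the LDPs in Section~\ref{sec:ldp}. Section~\ref{sec:laws} deals with the limiting distributions and Section~\ref{sec:sharp} with optimality.

\section{Large deviation principles, gauges and energies}\label{sec:prelim}

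Random elements $\xi_n$ of a metric space satisfy an LDP with speed $v_n$ and lower semicontinuous rate function $\sI$ if
\[
\limsup_{n\to\infty}\frac1{v_n}\log\Pro[\xi_n\in F]\le-\inf_F\sI,\qquad\liminf_{n\to\infty}\frac1{v_n}\log\Pro[\xi_n\in G]\ge-\inf_G\sI
\]
for all closed $F$ and open $G$. The rate function is unique \cite[Lemma 4.1.4]{DZ}, and it is called good if its sublevel sets are compact.

We treat the two cases together. In the self-adjoint case put $N=n$, $D=\R$ and $\sE_n=\sE=\frac\beta2\Sigma$. In the other case put $D=\R_+$, $\sE_n=\beta\Sigma_{n/N}$ and $\sE=\beta\Sigma_c$.

Let $f^{**}(u)=\frac1u\int_0^uf^*$. For bounded $f$ this extends to a continuous function on $[0,1]$. Normed gauges $\Psi$ are the normalized rearrangement-invariant Banach function norms of \cite[Chapter 2]{BS}. They do not increase under conditional expectations, and for $h\ge0$
\begin{equation}\label{eq:major}
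\|f\|_1\le\Psi(f)\le\|f\|_\infty,\qquad f^{**}\le g^{**}+h\ \Longrightarrow\ \Psi(f)\le\Psi(g)+h.
\end{equation}
Recall also that if the laws of $f_n$ converge weakly to that of $f$, then $f_n^*\to f^*$ almost everywhere.

\begin{lemma}\label{lem:gauge}
Every sequence of $r$-convex gauges has a subsequence converging on all bounded functions. If $\Phi_n$ converges on bounded functions, the limit extends to a unique $r$-convex gauge $\Phi$, and $\Phi(\mu)\le\liminf\Phi_n(\mu_n)$ whenever $\mu_n\to\mu$.
\end{lemma}
\begin{proof}
It suffices to consider $r=1$. By \eqref{eq:major}, $\Phi_n(f)$ is a $1$-Lipschitz function of $f^{**}$, which lies in the separable space $C[0,1]$. A diagonal argument gives the first claim.

Extend the limit by $\Phi(f)=\sup_M\Phi(|f|\wedge M)$, as the Fatou property requires. Suppose that $f_n^*\to f^*$ almost everywhere, and put $g=f^*\wedge M$ and $g_n=M\wedge\inf_{m\ge n}f_m^*$. Then $g_n\uparrow g$ almost everywhere, so $g_n^{**}\to g^{**}$ uniformly by Dini's theorem. Hence \eqref{eq:major} gives $\Phi_n(g)\le\Phi_n(f_n)+o(1)$ and $\Phi(g)\le\Phi(f_n)+o(1)$. The first inequality proves the last claim, and the second proves the Fatou property of $\Phi$. The other axioms pass to the limit.
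\end{proof}

Call $\mu$ \emph{regular} if it has compact support and the integral defining $\Sigma(\mu)$, respectively both integrals in $\Sigma_c(\mu)$, are finite. A regular measure has no atoms and satisfies $\sE_n(\mu)\to\sE(\mu)$.

\begin{lemma}\label{lem:energy}
\begin{itemize}
\item[(a)] On each of the compact sets $\{\mu:\int|x|^p\,\dint\mu\le R\}$, $p>0$, the functions $\Sigma$ and $(c,\mu)\mapsto\Sigma_c(\mu)$ are upper semicontinuous and bounded above.
\item[(b)] For every gauge, $\cK_\Phi$ is a closed subset of such a set. If $\Phi$ is $r$-convex, one can take $p=r$ and $R=1$.
\item[(c)] Let $\Phi$ be continuous, $\mu\in\cK_\Phi$ and $\sE(\mu)>-\infty$. Then there are regular $\mu_k\to\mu$ with $\Phi(\mu_k)<1$ and $\liminf\sE(\mu_k)\ge\sE(\mu)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Subtracting suitable multiples of $\log(1+x^2)$ and $\log(1+y^2)$ makes the integrands upper semicontinuous and bounded above. The subtracted functions are uniformly integrable.

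(b) Closedness follows from the Fatou property. Since $\Phi(\mathbf 1_{(0,2u)})\le2K\Phi(\mathbf 1_{(0,u)})$, we have $\Phi(\mathbf 1_{(0,u)})\ge u^a/(2K)$ with $a=\log_2(2K)$. Thus $f^*(u)\le2Ku^{-a}\Phi(f)$, and $p=1/(2a)$ works. In the $r$-convex case use \eqref{eq:major}.

(c) Condition $\mu$ on $[-M,M]$ with $M$ large and dilate by a factor slightly below one. This makes $\Phi<1$, and by dominated convergence it changes $\sE$ arbitrarily little. In the non self-adjoint case, then replace the decreasing quantile function $f(u)$ by $f(u)+h(1-u)$ with $h>0$ small. This increases both integrals in $\Sigma_c$ and makes them finite.
\end{proof}

By (a) and (b), $\sI_\Phi$ and $\mathscr J_{\Phi,c}$ are good rate functions. Finally, $\Sigma$ is strictly concave \cite[Lemma 2.6.2]{AGZ}: if $\mu$ and $\nu$ have a finite moment of some positive order and $\Sigma(\mu),\Sigma(\nu)>-\infty$, then
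\begin{equation}\label{eq:concave}
\Sigma(\mu)+\Sigma(\nu)\le2\int U_\mu\,\dint\nu,\qquad U_\mu(x):=\int\log|x-y|\,\mu(\dint y),
\end{equation}
with equality only for $\mu=\nu$.

\section{Distributional representation and strategy of the proof}\label{sec:rep}

\subsection{Distributional representation}
By Weyl's formulas \cite[Propositions 4.1.1 and 4.1.3]{AGZ}, the eigenvalues or singular values of a uniform point of the ball, in random order, have a density proportional to $w(x)\mathbf 1\{\mu_x\in\cK_\Phi\}$ on $D^n$. Here
\[
w(x)=\prod_{i<j}|x_i-x_j|^\beta\qquad\text{or}\qquad w(x)=\prod_{i<j}|x_i^2-x_j^2|^\beta\prod_ix_i^{\beta(N-n+1)-1},
\]
respectively. Therefore
\begin{equation}\label{eq:W}
\Pro[\mu_{Z_n}\in F]=\frac{W_n(F\cap\cK_\Phi)}{W_n(\cK_\Phi)},\qquad W_n(F):=\int_{D^n}\mathbf 1\{\mu_x\in F\}\,w(x)\,\dint x.
\end{equation}

Let $\Phi(f)=\Psi(|f|^r)^{1/r}$ be $r$-convex, and substitute $t_i=\sgn(x_i)|x_i|^r$. Then
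\[
w(x)\,\dint x=r^{-n}e^{H(t)}\prod_i|t_i|^\alpha\,\dint t,\qquad H(t)=\beta\sum_{i<j}k(t_i,t_j)+\gamma\sum_i\log|t_i|,
\]
where $k(s,t)=\log|\phi(s)-\phi(t)|$ and $\phi(t)=\sgn(t)|t|^q$. The parameters are
\[
(q,\alpha,\gamma)=\Big(\frac1r,\ \frac1r-1,\ 0\Big)\qquad\text{or}\qquad(q,\alpha,\gamma)=\Big(\frac2r,\ \frac\beta r-1,\ \frac{\beta(N-n)}r\Big),
\]
respectively. In both cases $q\ge1$ and $\alpha,\gamma\ge0$.

In Sections~\ref{sec:sep} and~\ref{sec:ball} all points and measures refer to the coordinate $t$, and $C$ denotes constants depending only on $r$. In this coordinate $\cK_\Phi=\{\nu:\Psi(\nu)\le1\}$, and $nN\sE_n$ becomes
\[
\cS(\nu)=\frac\beta2n^2\iint k\,\dint\nu\,\dint\nu+\gamma n\int\log|t|\,\nu(\dint t).
\]
If $\nu$ is the average of the laws of independent variables $T_1,\dots,T_n$, and $T'$ is an independent copy of $T$, then
\begin{equation}\label{eq:split}
\cS(\nu)=\E H(T)+\frac\beta2\sum_i\E k(T_i,T_i').
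\end{equation}
Dilation by $e^{-4/n}$ changes $H$ and $\cS$ by at most $CN$. The derivative of $\arsinh(\sgn(t)|t|^{1/r})$ is at most $\frac1r\min\{1,1/|t|\}$. Hence moving all mass by at most $h$, or dilating by $e^{-h}$, displaces a measure by at most $h/r$ in the metric $d$. Also, $d$ is bounded by the Kolmogorov distance.

\subsection{Strategy of the proof}

\noindent\textbf{Step 1:} We replace an arbitrary configuration by a nearby box on which $H$ is large on average. The gain in $H$ compensates for the box being thin.

\smallskip\noindent\textbf{Step 2:} We use the box twice. Spreading the points over its sides gives a measure with large $\cS$, and hence the upper bound. Integrating over it gives the lower bound.

\smallskip\noindent\textbf{Step 3:} We pass to the boundary of the ball by resampling the largest eigenvalue.

\smallskip\noindent\textbf{Step 4:} We let $n\to\infty$.

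\section{Step 1 -- Separating the eigenvalues}\label{sec:sep}

The first lemma is the classical weak-type inequality of Krein and Matsaev for Volterra operators \cite[Chapter III]{GK}. We include a short proof. Singular values $s_j$ are listed in decreasing order, and $\|\cdot\|_{S_1}$ is the trace norm.

\begin{lemma}\label{lem:matsaev}
If $A,B$ are Hermitian and $A+iB$ is nilpotent, then $s_j(B)\le6\|A\|_{S_1}/j$ for all $j$.
\end{lemma}
\begin{proof}
By Schur's theorem we may assume that $A+iB$ is strictly upper triangular. For Hermitian $P$ let $\widetilde P$ be the Hermitian matrix with zero diagonal for which $P+i\widetilde P$ is upper triangular. This map is real linear, and $B=\widetilde A$.

Let $P\ge0$, $v>0$ and $M_u=I+uP+iv\widetilde P$ for $u\ge0$. The Hermitian part of $M_u^{-1}$ is $M_u^{-1}(I+uP)(M_u^{-1})^*>0$, so $\frac{\dint}{\dint u}\log|\det M_u|=\Re\Tr(PM_u^{-1})\ge0$. Consequently,
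\[
\prod_l\big(1+v^2s_l(\widetilde P)^2\big)^{1/2}=|\det M_0|\le|\det M_v|=\prod_l(1+vP_{ll})\le e^{v\Tr P}.
\]
The choice $v=1/s_l(\widetilde P)$ gives $s_l(\widetilde P)\le3\Tr P/l$. Applying this to the positive and negative parts of $A$, we get $s_{2l-1}(B)\le3\|A\|_{S_1}/l$.
\end{proof}

For $z_1<\dots<z_m$ let $\Delta(z)=\prod_{i<j}(z_j-z_i)$. The function $\log\Delta$ is concave on the set of such vectors, and its gradient $g=g(z)$ has coordinates $g_i=\sum_{j\ne i}(z_i-z_j)^{-1}$.

\begin{lemma}\label{lem:gaps}
For every $\eta>0$ we have $\#\{i:z_{i+1}-z_i\le\eta\}\le33\,\eta\sum_i|g_i|$.
\end{lemma}
\begin{proof}
The polynomials $p_j(x)=\prod_{l\ne j}(x-z_l)$ form a basis of the polynomials of degree less than $m$. By partial fractions,
\[
p_j'=g_jp_j+\sum_{i\ne j}\frac{p_i}{z_i-z_j}.
\]
Let $L$ be the real antisymmetric matrix with $L_{ij}=(z_i-z_j)^{-1}$ for $i\neq j$. Then $\diag(g)+L$ represents differentiation and is therefore nilpotent (this matrix is well known from the work of Calogero \cite{Cal}). Lemma~\ref{lem:matsaev} gives $s_j(L)\le6\|g\|_1/j$.

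Suppose there are $l_0\ge1$ gaps of length at most $\eta$. Select $l\ge l_0/2$ of them without common endpoints, say $a_1<b_1<\dots<a_l<b_l$. By Cauchy's formula the corresponding minor of $L$ satisfies
\[
\Big|\det\Big(\frac1{b_j-a_i}\Big)_{i,j\le l}\Big|=\prod_i\frac1{b_i-a_i}\prod_{i<j}\frac{(a_j-a_i)(b_j-b_i)}{(b_j-a_i)(a_j-b_i)}\ge\eta^{-l},
\]
because in each fraction of the second product the numerator exceeds the positive denominator by $(b_i-a_i)(b_j-a_j)$. On the other hand, this minor is at most $s_1(L)\cdots s_l(L)\le(6e\|g\|_1/l)^l$. Hence $l_0\le2l\le12e\,\eta\|g\|_1$.
\end{proof}

\begin{proposition}\label{prop:box}
Let $t\in D^n$ with $H(t)>-\infty$. There are disjoint intervals $J_i\subseteq D\cap[t_i-\frac4n,t_i+\frac4n]$ of lengths $|J_i|\le1/n$ with the following property. If $Y$ is uniform on $J_1\times\dots\times J_n$ and $d_i=\min\{1,\operatorname{dist}(0,J_i)\}$, then
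\begin{equation}\label{eq:box}
\E H(Y)+(\beta q+\alpha)\sum_i\log\big(n|J_i|\,d_i\big)\ge H(t)-Cn.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Construction.} Divide the indices into two groups, according to whether $t_i\ge0$ or $t_i<0$. In each group let $z$ maximize $\Delta$ among the configurations that are ordered like $t$ and satisfy $|z_i-t_i|\le1/n$. The maximizer has distinct coordinates. Hence $z_i=t_i+\sgn(g_i)/n$ whenever $g_i=g_i(z)\ne0$, and by concavity, within the group,
\[
\log\Delta(t)\le\log\Delta(z)+\langle g,t-z\rangle=\log\Delta(z)-\|g\|_1/n.
\]
Put $y_i=z_i+2/n$ in the first group and $y_i=z_i-2/n$ in the second. Let $\Lambda=1+n^{-2}\sum_i|g_i|$, with the sum over both groups. Writing $\sum'$ for sums over pairs $i<j$ in the same group, we have shown that
\begin{equation}\label{eq:gain}
{\sum}'\log\frac{|y_i-y_j|}{|t_i-t_j|}\ge(\Lambda-1)n.
\end{equation}
Define
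\[
\rho_i=\tfrac14\min\Big\{\tfrac1n,\ \min_{j\ne i}|y_i-y_j|\Big\},\qquad J_i=[y_i-\rho_i,y_i+\rho_i].
\]
These intervals are disjoint and lie within $4/n$ of the points $t_i$. Every point of $J_i$ is on the side of the origin belonging to the group of $i$, and has modulus at least $|t_i|+\frac3{4n}$.

\smallskip
\emph{Size of the intervals.} Let $\eps=(264\Lambda n^2)^{-1}$. The two groups are at distance at least $2/n$. So for $\eta<\frac1{4n}$, Lemma~\ref{lem:gaps} shows that at most $2\cdot33\cdot4\eta\Lambda n^2=\eta/\eps$ indices have $\rho_i\le\eta$. For larger $\eta$ this bound is trivial. Thus the $j$th smallest of the $\rho_i$ is at least $j\eps$. In each group, the $j$th interval counted from the origin therefore has $d_i\ge j^2\eps$, since $\frac3{4n}+2\eps\sum_{l<j}l\ge j^2\eps$ and $j^2\eps\le1$. Using $n!\ge(n/e)^n$ and $m!(n-m)!\ge2^{-n}n!$ we obtain
\begin{equation}\label{eq:entropy}
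\sum_i\log(n\rho_i)\ge-n\log(C\Lambda),\qquad\sum_i\log d_i\ge-n\log(C\Lambda).
\end{equation}

\smallskip
\emph{The mean of $H$.} Divided differences of the convex function $u^q$ on $\R_+$ are nondecreasing in both arguments. So the function $H(t)-\beta\sum'\log|t_i-t_j|$ does not decrease when points move away from the origin, and
\[
H(Y)-H(t)\ge\beta{\sum}'\log\frac{|Y_i-Y_j|}{|t_i-t_j|}.
\]
Write $Y_i-Y_j=(y_i-y_j)(1+u_{ij})$. Then $|u_{ij}|\le\frac12$, $\E u_{ij}=0$ and $\E u_{ij}^2\le(\rho_i^2+\rho_j^2)/(y_i-y_j)^2$. For $v\in J_i$ and $j\ne i$ we have $\rho_i\le|v-y_j|\le\frac54|y_i-y_j|$. Hence, for fixed $j$,
\[
\sum_{i\ne j}\frac{\rho_i^2}{(y_i-y_j)^2}\le\sum_{i\ne j}\int_{J_i}\frac{\min\{|v-y_j|,1/n\}}{(v-y_j)^2}\,\dint v\le2\int_{\rho_j}^\infty\frac{\min\{u,1/n\}}{u^2}\,\dint u=2-2\log(n\rho_j).
\]
Since $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$, it follows from \eqref{eq:gain} and \eqref{eq:entropy} that the left-hand side of \eqref{eq:box} is at least
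\[
H(t)+\beta(\Lambda-1)n-Cn\log(C\Lambda).
\]
The function $\beta\Lambda-C\log\Lambda$ is bounded below on $[1,\infty)$, which proves the claim.
\end{proof}

\section{Step 2 -- The uniform distribution on the ball}\label{sec:ball}

We first show that replacing a measure by $n$ block averages costs only $O(n)$.

\begin{lemma}\label{lem:disc}
Let $\nu\in\cM(D)$ satisfy $\int|t|\,\dint\nu\le1$ and $\cS(\nu)>-\infty$. Let $Q$ be its increasing quantile function and $t_i=n\int_{(i-1)/n}^{i/n}Q$. Then
\[
H(t)\ge\cS(\nu)+\tfrac\beta2n\log n-Cn.
\]
\end{lemma}
\begin{proof}
The measure $\nu$ has no atoms, so $Q$ is strictly increasing. Let $T_i$ be the value of $Q$ at a uniform point of $(\frac{i-1}n,\frac in)$, independently for different $i$. Then $\E T_i=t_i$ and $\sum_i\E|T_i|\le n$. By \eqref{eq:split} it suffices to prove
\begin{equation}\label{eq:two}
\sum_i\E k(T_i,T_i')\le-n\log n+Cn\qquad\text{and}\qquad\E H(T)\le H(t)+Cn.
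\end{equation}

From $|s-t|\le|\arctan s-\arctan t|\sqrt{(1+s^2)(1+t^2)}$ and the mean value theorem,
\[
k(s,t)\le\log|\arctan s-\arctan t|+\log q+q(|s|+|t|).
\]
Since $\sum_i|\arctan T_i-\arctan T_i'|\le\pi$, the first inequality in \eqref{eq:two} follows from the inequality of the arithmetic and geometric means.

For the second, the term with $\gamma$ occurs only if $D=\R_+$, and Jensen's inequality applies to it. Decompose
\[
k(s,t)=\log|s-t|+(q-1)\log(|s|+|t|)+\psi(s,t),
\]
where $\psi$ is extended continuously to the diagonal away from the origin and $\psi(0,0)=0$. We compare the three terms separately.

As $T_j>T_i$ for $i<j$, Jensen's inequality gives $\E\log|T_j-T_i|\le\log|t_j-t_i|$. It also gives $\E\log(|T_i|+|T_j|)\le\log(\E|T_i|+\E|T_j|)$. Here $\E|T_i|=|t_i|$, except for at most one index $l$ for which $T_l$ takes both signs. For that index and every $j\ne l$,
\[
\E|T_l|=|t_l|+2\min\{\E T_l^+,\E T_l^-\}\le|t_l|+2|t_j|.
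\]
So the second term contributes an error of at most $\beta(q-1)n\log3$.

Finally, $\psi$ is symmetric, $\psi(as,at)=\psi(s,t)$ for all $a\ne0$, and $\psi(s,0)=0$. The function $\psi(\cdot,1)$ is Lipschitz on $[-1,1]$, and $\psi(s,1)=\psi(1/s,1)$. Hence $\psi$ is bounded and $\psi(\cdot,t)$ has total variation at most $C$ for every $t$. The intervals with endpoints $T_i$ and $t_i$ do not overlap. Replacing $T$ by $t$ in one argument at a time gives $|\sum_{i,j}\psi(T_i,T_j)-\sum_{i,j}\psi(t_i,t_j)|\le Cn$, and the diagonal terms are $O(n)$. This proves \eqref{eq:two}.
\end{proof}

\begin{proposition}\label{prop:vol}
Let $\Phi$ be $r$-convex and $\delta=9/(rn)$. For every Borel set $F\subseteq\cM(D)$,
\[
nN\sup_{F^{-\delta}\cap\cK_\Phi}\sE_n-CN\le\log W_n(F\cap\cK_\Phi)-\tfrac\beta2n\log n\le nN\sup_{F^{+\delta}\cap\cK_\Phi}\sE_n+CN.
\]
\end{proposition}
\begin{proof}
\emph{The upper bound.} Let $\mu_t\in F\cap\cK_\Phi$ and $H(t)>-\infty$. Take $J_i$ and $Y$ from Proposition~\ref{prop:box}, and let $\nu$ be the average of the laws of the $Y_i$. On $J_i$ we have $\phi'\ge d_i^{q-1}$, so
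\[
\E k(Y_i,Y_i')\ge\log|J_i|-\tfrac32+(q-1)\log d_i.
\]
Since $\log(n|J_i|)\le0$ and $\log d_i\le0$, \eqref{eq:split} and \eqref{eq:box} yield $\cS(\nu)\ge H(t)-\frac\beta2n\log n-Cn$.

By the triangle inequality $\Psi(\nu)\le1+4/n$. Thus $\nu'=e^{-4/n}\cdot\nu$ belongs to $\cK_\Phi$, and $d(\nu',\mu_t)\le8/(rn)$. We conclude that
\[
H(t)\le\sup_{F^{+\delta}\cap\cK_\Phi}\cS+\tfrac\beta2n\log n+CN.
\]
It remains to integrate. By \eqref{eq:major} the domain of integration lies in $\{\sum_i|t_i|\le n\}$. This set has volume at most $(2e)^n$, and $\prod_i|t_i|^\alpha\le1$ on it.

\smallskip
\emph{The lower bound.} Let $\nu\in F^{-\delta}\cap\cK_\Phi$ with $\cS(\nu)>-\infty$, and take $t$ from Lemma~\ref{lem:disc}. Then $d(\mu_t,\nu)\le1/n$. Also $\Psi(\mu_t)\le1$, because $\mu_t$ is the law of a conditional expectation of $Q$. Let $B=\prod_iJ_i$ be the box of Proposition~\ref{prop:box}. By Jensen's inequality and \eqref{eq:box},
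\[
\log\int_Be^{H(u)}\prod_i|u_i|^\alpha\,\dint u\ge\sum_i\log|J_i|+\E H(Y)+\alpha\sum_i\log d_i\ge H(t)-n\log n-Cn.
\]
Replacing $B$ by $e^{-4/n}B$ costs at most $CN$. For $u\in e^{-4/n}B$ we have $\Psi(\mu_u)\le1$ and $d(\mu_u,\nu)\le\delta$, so $\mu_u\in F\cap\cK_\Phi$. The $n!$ images of this box under permutations of the coordinates are disjoint. Hence $\log W_n(F\cap\cK_\Phi)\ge H(t)-CN$, and Lemma~\ref{lem:disc} completes the proof.
\end{proof}

Apply Proposition~\ref{prop:vol} to the numerator and the denominator in \eqref{eq:W}. This proves Theorems~\ref{thm:main} and~\ref{thm:rect}(a) for the uniform distribution, with $\delta=9/(rn)$.

\section{Step 3 -- The cone measure and the surface measure}\label{sec:cone}

We return to the original coordinate.

\begin{lemma}\label{lem:cone}
Let $\Phi$ be any gauge, let $Z$ be uniform in its ball, and let $\Theta=Z/\Phi(\mu_Z)$. For every Borel set $F$,
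\[
\Pro[\mu_\Theta\in F]\le2n\,\Pro[\mu_Z\in F^{+1/n}],\qquad\Pro[\mu_Z\in F]\le2n\,\Pro[\mu_\Theta\in F^{+2/n}].
\]
\end{lemma}
\begin{proof}
By polar integration, the event $\{\Phi(\mu_Z)\ge e^{-1/n}\}$ is independent of $\Theta$ and has probability at least $1-e^{-1/n}\ge\frac1{2n}$. On this event $d(\mu_Z,\mu_\Theta)\le1/n$. This gives the first inequality.

For the second, single out the eigenvalue or singular value of largest modulus, and condition on its sign and on all the others. Its modulus ranges over an interval $[a,b]$, where $b$ is the largest value allowed by the ball. By the form of $w$, its conditional density is nondecreasing. Resampling it produces a copy $Z'$ of $Z$ with $d(\mu_{Z'},\mu_Z)\le1/n$. Given $Z$, the new modulus exceeds $e^{-1/n}b$ with probability at least $\frac1{2n}$. In that case $e^{1/n}Z'$ lies outside the ball by monotonicity, so $\Phi(\mu_{Z'})>e^{-1/n}$. The radial projection $\Theta'$ of $Z'$ then satisfies $d(\mu_{\Theta'},\mu_Z)\le2/n$.
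\end{proof}

The first inequality gives the upper bounds in Theorems~\ref{thm:main} and~\ref{thm:rect}(a) for the cone measure. The second, applied to the closed ball of radius $9/(rn)$ around a point of $F^{-11/(rn)}$, gives the lower bounds.

If $r=1$, the ball is convex. By \eqref{eq:major} it contains the Euclidean unit ball and is contained in the Euclidean ball of radius $n$. The density of the cone measure with respect to the surface measure is proportional to the distance from the origin to the tangent hyperplane, which lies in $[1,n]$. So the two probability measures agree up to a factor $n$. This completes the proof of Theorems~\ref{thm:main} and~\ref{thm:rect}(a).

\section{Step 4 -- The large deviations principles}\label{sec:ldp}

We prove Theorems~\ref{thm:ldp} and~\ref{thm:rect}(b). By \eqref{eq:W}, the LDP for the uniform distribution follows once we know that, for closed $F$ and open $G$,
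\begin{equation}\label{eq:asym}
\limsup_{n\to\infty}\frac{\log W_n(F\cap\cK_{\Phi_n})}{nN}\le\sup_{F\cap\cK_\Phi}\sE,\qquad
\liminf_{n\to\infty}\frac{\log W_n(G\cap\cK_{\Phi_n})}{nN}\ge\sup_{G\cap\cK_\Phi}\sE.
\end{equation}
Since the rate function is good, Lemma~\ref{lem:cone} then transfers it to the cone measure.

\begin{proof}[Proof for $r$-convex gauges]
Suppose that $\Phi_n\to\Phi$ on bounded functions. Lemmas~\ref{lem:gauge} and~\ref{lem:energy} give two facts.
\begin{itemize}
\item[(i)] Any sequence $\mu_n\in\cK_{\Phi_n}$ has a subsequence converging to some $\mu\in\cK_\Phi$, and along it $\limsup\sE_n(\mu_n)\le\sE(\mu)$.
\item[(ii)] A regular $\mu$ with $\Phi(\mu)<1$ lies in $\cK_{\Phi_n}$ for large $n$, and $\sE_n(\mu)\to\sE(\mu)$.
\end{itemize}
The first bound in \eqref{eq:asym} follows from Proposition~\ref{prop:vol} and (i). The second follows from Proposition~\ref{prop:vol}, (ii) and Lemma~\ref{lem:energy}(c). The argument applies equally along subsequences.

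The rate function determines $\Phi$. Indeed, for regular $\mu$ the value $\Phi(\mu)$ is the infimum of all $a>0$ for which $a^{-1}\cdot\mu$ has finite rate. For bounded $f$ the law of $f^*(u)+h(1-u)$ is regular, and its gauge tends to $\Phi(f)$ as $h\downarrow0$.

Conversely, suppose that an LDP holds. By uniqueness of the rate function, all subsequential limits of $(\Phi_n)$ coincide. Lemma~\ref{lem:gauge} then shows that $(\Phi_n)$ converges.
\end{proof}

\begin{proof}[Proof for a fixed continuous gauge]
Both $W_n$ and $\sE$ scale explicitly under dilations. Hence \eqref{eq:asym} also holds when $\cK_{\Phi_n}$ and $\cK_\Phi$ are replaced by a fixed dilate of an $L_p$-ball, $0<p\le\infty$. By Lemma~\ref{lem:energy}(b), $F\cap\cK_\Phi$ is a closed subset of such a dilate, which gives the upper bound.

For the lower bound it suffices, by Lemma~\ref{lem:energy}(c), to consider a regular $\mu\in G$ with $\Phi(\mu)<1$. Let $f$ have law $\mu$, and choose $h>0$ with $\Phi(|f|+h)\le1$. Let $m$ be the essential infimum of $|f|$. Choose $M\in(m,\|f\|_\infty)$, put $\eps=\mu(|x|>M)\in(0,1)$, and let $\mu'$ be $\mu$ conditioned on $[-M,M]$. If $v\ge m$ and $v+h<M$, then
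\begin{align*}
\mu'(|x|>v+h)&=\mu(|x|>v+h)-\tfrac\eps{1-\eps}\,\mu(|x|\le v+h)\\
&\le\mu(|x|>v)-\eps\,\mu(|x|\le m+h).
\end{align*}
The subtracted term is positive and independent of $v$, and $\mu'$ has no atoms. So $\mu'$ has an open neighborhood $G'$ such that each $\nu\in G'$ supported in $[-M,M]$ satisfies $\nu(|x|>v+h)\le\mu(|x|>v)$ for these $v$. For all other $v$ this inequality is trivial. Hence every such $\nu$ has $\Phi(\nu)\le\Phi(|f|+h)\le1$.

For $M$ close to $\|f\|_\infty$ we have $\mu'\in G$. The lower bound for the $L_\infty$-ball of radius $M$, applied to $G\cap G'$, then shows that the lower limit in \eqref{eq:asym} is at least $\sE(\mu')$. As $M\uparrow\|f\|_\infty$, $\sE(\mu')\to\sE(\mu)$.
\end{proof}

\section{Proof of Corollary~\ref{cor:lln} and Theorem~\ref{thm:laws}}\label{sec:laws}

\subsection{The law of large numbers}
We prove Corollary~\ref{cor:lln} together with Theorem~\ref{thm:rect}(c). Once the good rate function has a unique zero, almost sure convergence follows from the LDP and the Borel--Cantelli lemma. For uniqueness we interpolate quantile functions, in the spirit of \cite{Blo,MP}.

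Let $c>0$, and let $f$ and $g$ be the decreasing quantile functions of two maximizers of $\Sigma_c$ on $\cK_\Phi$. Then $\Phi(\sqrt{fg})\le1$. For $r$-convex gauges this follows from $(fg)^{r/2}\le(f^r+g^r)/2$, and for Lorentz gauges from the Cauchy--Schwarz inequality. The identity
\[
\big(f(u)g(u)-f(v)g(v)\big)^2=\big(f(u)^2-f(v)^2\big)\big(g(u)^2-g(v)^2\big)+\big(f(u)g(v)-f(v)g(u)\big)^2
\]
shows that the law of $\sqrt{fg}$ has strictly larger $\Sigma_c$, unless $f=ag$ for a constant $a$. Dilation by $a$ adds $\log a$ to $\Sigma_c$, so $a=1$. For $c=0$, Jensen's inequality gives $\Sigma_0(\mu)\le\frac1r\log\int x^r\,\dint\mu\le0$, with equality only for $\mu=\delta_1$.

In the self-adjoint case, symmetrization preserves $\cK_\Phi$, so every maximizer of $\Sigma$ is symmetric by \eqref{eq:concave}. For symmetric $\mu$, $\Sigma(\mu)$ equals $\Sigma_1$ of the law of $|x|$, as in \cite{KPT}. So the case $c=1$ applies.

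\subsection{The Ky Fan laws}

\begin{lemma}\label{lem:kappa}
The $\kappa_t$, $0\le t\le1$, are probability measures that depend weakly continuously on $t$, and $\int|x|\,\dint\kappa_t\ge1/\pi$. For $t<1$,
\[
U_{\kappa_t}(x)\le U_{\kappa_t}(0)+\frac\pi{2s}(|x|-t)_+,\qquad x\in\R,
\]
with equality on $[-1,1]$.
\end{lemma}
\begin{proof}
The map $z\mapsto\zeta=\sqrt{z^2-1}$ sends the upper half-plane onto itself with the slit $(0,i]$ removed. With the principal branch of the logarithm, put
\[
G_t(z)=\frac1{2is}\log\frac{\zeta+is}{\zeta-is}.
\]
This function is analytic, has negative imaginary part, and satisfies $zG_t(z)\to1$ at infinity. So it is the Stieltjes transform of a probability measure. It extends continuously to $\R$ except for logarithmic singularities at $\pm t$, and Stieltjes inversion gives the density \eqref{eq:kappa}. Since $G_t\to1/\zeta$ as $t\to1$, continuity in $t$ follows.

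We have $|\Re G_t|\le\frac\pi{2s}$. The boundary values of $\Re G_t$ are $0$ for $|x|<t$ and $\frac\pi{2s}\sgn x$ for $t<|x|<1$. As $\Re G_t$ is the horizontal derivative of the potential, integration gives the claim about $U_{\kappa_t}$. Finally, the substitution $v=\sqrt{1-x^2}$ yields
\[
\int|x|\,\dint\kappa_t=\frac1{\pi s}\int_0^1v\log\Big|\frac{v+s}{v-s}\Big|\,\dint v=\frac1\pi+\frac{1-s^2}{2\pi s}\log\frac{1+s}{1-s}\ge\frac1\pi.\qedhere
\]
\end{proof}

Recall also that $U_{\kappa_1}=-\log2$ on $[-1,1]$. In particular $\int U_{\kappa_t}\,\dint\kappa_1=-\log2$, so the constants $U_{\kappa_t}(0)$ are bounded.

\begin{proof}[Proof of Theorem~\ref{thm:laws}]
(a) Suppose first that there are $u_1,\dots,u_m\in(0,1]$ such that $\Phi(g)\le\Phi(f)$ whenever $g^{**}(u_k)\le f^{**}(u_k)$ for all $k$. Let $f$ have law $\mu_\Phi$, and put $a_k=f^*(u_k)$, where $f^*(1):=0$. For every $g$,
\[
u_k\,g^{**}(u_k)\le u_ka_k+\int_0^1(|g|-a_k)_+,
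\]
with equality for $g=f$. Hence $\mu_\Phi$ maximizes the concave functional $\Sigma(\nu)$ under the linear constraints
\[
\int(|x|-a_k)_+\,\dint\nu\le\int(|x|-a_k)_+\,\dint\mu_\Phi,\qquad k=1,\dots,m.
\]
The right-hand sides are positive because $\mu_\Phi$ has no atoms, so $\frac12\cdot\mu_\Phi$ satisfies all constraints strictly. By the Lagrange multiplier theorem for convex problems, there are $\omega_k\ge0$ such that $\mu_\Phi$ maximizes
\[
\Sigma(\nu)-2\int V\,\dint\nu,\qquad V(x)=\sum_k\omega_k(|x|-a_k)_+,
\]
among measures with finite first moment. Not all $\omega_k$ vanish, as $\Sigma$ is unbounded above.

Choose $b>0$ such that the weights $w_k=\frac2\pi\omega_k\sqrt{(b^2-a_k^2)_+}$ sum to one, and put $\sigma=b\cdot\sum_{a_k<b}w_k\kappa_{a_k/b}$. By Lemma~\ref{lem:kappa} there is a constant $\ell$ with $U_\sigma\le V+\ell$ on $\R$ and equality on $[-b,b]$. By \eqref{eq:concave},
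\[
\Sigma(\nu)-2\int V\,\dint\nu\le2\ell-\Sigma(\sigma)=\Sigma(\sigma)-2\int V\,\dint\sigma,
\]
with equality only for $\nu=\sigma$. Hence $\mu_\Phi=\sigma$. Dilation increases $\Sigma$, so $\Phi(\mu_\Phi)=1$. Then \eqref{eq:major} and Lemma~\ref{lem:kappa} give $b/\pi\le1\le b$.

For a general normed gauge let $\Phi_m(f)$ be the value of $\Phi$ at the function obtained by averaging $f^*$ over the intervals $(\frac{k-1}m,\frac km)$. By \eqref{eq:major} this is a normed gauge of the kind just considered, with $u_k=k/m$. Moreover $\Phi_m\le\Phi$, and $\Phi_m\to\Phi$ on bounded functions by the Fatou property. Facts (i) and (ii) of Section~\ref{sec:ldp}, Lemma~\ref{lem:energy}(c) and uniqueness imply $\mu_{\Phi_m}\to\mu_\Phi$. The pairs $(b,\varrho)$ range over a compact set and the mixture depends continuously on them. So $\mu_\Phi$ has the asserted form.

The support of $\mu_\Phi$ determines $b$. The second distributional derivative of the potential of $b^{-1}\cdot\mu_\Phi$ on $(-1,1)$ is $\int_{[0,1)}\frac\pi{2s}(\delta_t+\delta_{-t})\,\varrho(\dint t)$, and this determines $\varrho$.

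\smallskip
(b) Let $\sigma=\int\kappa_t\,\varrho(\dint t)$ be the law of $f$. By Lemma~\ref{lem:kappa}, $U_\sigma$ is even, bounded and convex on $[-1,1]$. If $g^{**}\le f^{**}$, then the law $\nu$ of $g$ is supported in $[-1,1]$, and the Hardy--Littlewood--P\'olya inequality gives $\int U_\sigma\,\dint\nu\le\int U_\sigma\,\dint\sigma=\Sigma(\sigma)$. By \eqref{eq:concave}, $\Sigma(\nu)\le\Sigma(\sigma)$. Thus the normed gauge $\Phi(g)=\|f\|_1\sup_ug^{**}(u)/f^{**}(u)$ has $\mu_\Phi=\|f\|_1^{-1}\cdot\sigma$.

\smallskip
(c) The gauges $f\mapsto f^{**}(k/n)$ converge to $\Phi(f)=f^{**}(\theta)$. The first part of the proof of (a), with $m=1$ and $u_1=\theta$, gives $\mu_\Phi=b\cdot\kappa_t$ with $t<1$ and $\kappa_t(|x|>t)=\theta$. The substitution $\sqrt{1-x^2}=su$ turns this equation into \eqref{eq:theta}, whose right-hand side is strictly increasing in $s$. The same substitution gives
\[
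\int_{|x|>t}|x|\,\dint\kappa_t=\frac s\pi\int_0^1u\log\frac{1+u}{1-u}\,\dint u=\frac s\pi.
\]
So $\Phi(\mu_\Phi)=1$ means $b=\pi\theta/s$.
\end{proof}

\section{Proof of Proposition~\ref{prop:sharp}}\label{sec:sharp}

Here $\mu_\Phi$ is an Ullman or arcsine law whose support contains $[-1,1]$, see \cite{KPT}. On a neighborhood of $J=[\frac14,\frac12]$ its density lies between two positive constants, the lower of which we call $c_0$. Its potential is Lipschitz there, being an affine function of $|x|^p$ for finite $p$ and constant for $p=\infty$, see \cite[Section IV.5]{ST}. Constants in this section may depend on $p$. We use the following remark: if $\nu$ has a bounded density near $J$ and $d(\nu,\nu')$ is small, then the two distribution functions differ by at most $Cd(\nu,\nu')$ on $J$.

(a) For large $n$ the distribution function of $\mu_\Phi$ takes a value in $\frac1n(\mathbb Z+\frac12)$ somewhere on $J$. That of $\mu_A$ takes values in $\frac1n\mathbb Z$ only. The remark gives the claim.

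(b) Let $M$ be a large constant and $m=\lfloor n/M\rfloor$. Divide $J$ into $m$ intervals of length $\ell=1/(4m)$. Let $\sigma_k$ have density $c_0$ on the left half of the $k$th interval and $-c_0$ on its right half. For $S\subseteq\{1,\dots,m\}$ put $\nu_S=\mu_\Phi+\sum_{k\in S}\sigma_k$. This moves mass towards the origin, so $\nu_S\in\cK_\Phi$. Since each $\sigma_k$ has total mass zero, scaling and Taylor's formula give
\[
\Big|\int U_{\mu_\Phi}\,\dint\sigma_k\Big|\le C\ell^2,\qquad\Big|\iint\log|x-y|\,\sigma_k(\dint x)\sigma_l(\dint y)\Big|\le\frac{C\ell^2}{1+(k-l)^2}.
\]
Therefore $n^2\sI_\Phi(\nu_S)\le CM^2|S|$, and for large $n$
\[
\sum_Se^{-n^2\sI_\Phi(\nu_S)}\ge\big(1+e^{-CM^2}\big)^m\ge e^{cn}
\]
with $c=c(M)>0$.

For $S\ne S'$, the distribution functions of $\nu_S$ and $\nu_{S'}$ differ by $c_0\ell/2$ at some point of $J$. By the remark, $d(\nu_S,\nu_{S'})>2L/n$ if $M$ is large enough in terms of $L$. The events $\{d(\mu_{Z_n},\nu_S)\le L/n\}$ are then disjoint, so their probabilities sum to at most one. Hence one of them has probability at most $\exp(-n^2\sI_\Phi(\nu_S)-cn)$. \qed

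\end{document}
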